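\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\AF}{\mathbb{A}_F}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of uniform stabilization of the Navier--Stokes equations in Besov spaces by finite dimensional, tangential, localized feedback controllers}
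\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lasiecka, Priyasad and Triggiani proved that an unstable equilibrium of the Navier--Stokes equations, $d=2,3$, can be locally exponentially stabilized in a Besov space by a static, finite dimensional feedback pair $\{v,u\}$. Here $v$ acts tangentially on a small part of the boundary, and $u$ acts parallel to the boundary in a small adjacent collar. We give a short proof of this theorem, based on two observations. First, the boundary vectors can be lifted into the stable subspace of the Oseen operator. A change of variables $I+R$ with $R^2=0$ then turns the closed-loop generator into a bounded, triangular perturbation of the Oseen operator. Analyticity, stability and maximal regularity follow together. Second, the interior control alone detects every adjoint eigenfunction, by incompressibility and classical unique continuation for the Laplacian. As by-products, the boundary vectors may be prescribed arbitrarily, the feedback may be taken real with no increase in dimension, and every decay rate below that of the first stable eigenvalue is attained.
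\end{abstract}

\section{Introduction}

\subsection{Controlled dynamic Navier--Stokes equations}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected open set whose boundary $\Gamma$ is of class $C^2$, with outward unit normal $\nu$. For small $\delta_0>0$, the map $\xi(x',r)=x'-r\nu(x')$ is a $C^1$ diffeomorphism of $\Gamma\times[0,\delta_0)$ onto a boundary layer. Setting $\nu(\xi(x',r))=\nu(x')$ extends $\nu$ to a $C^1$ field in the layer, normal to the parallel surfaces $r=\text{const}$. The projection onto their tangent spaces is $\Pi=I-\nu\otimes\nu$.

Fix a nonempty open connected set $\Gt\subset\Gamma$ and a collar $\omega$ supported by $\Gt$, both as small as we please. Of $\omega$ we use only that it is an open subset of $\Omega$, lying in the layer and containing a box
\begin{equation}\label{box}
\omega_0=\xi\big(\Gamma_0\times(0,\delta)\big),\qquad \Gamma_0\subset\Gt\ \text{a coordinate ball},\quad 0<\delta<\delta_0 .
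\end{equation}
Let $m$ be the characteristic function of $\omega$. With viscosity $\nu_0>0$ and body force $f\in L^q(\Omega)$, the controlled system is
\begin{equation}\label{NS}
\left\{
\begin{aligned}
y_t-\nu_0\Delta y+(y\cdot\nabla)y+\nabla\pi&=f+m\Pi u,\qquad \dv y=0 &&\text{in }(0,\infty)\times\Omega,\\
y&=v &&\text{on }(0,\infty)\times\Gamma,\\
y(0)&=y_0 &&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
The control $v$ is tangential and supported on $\Gt$. If $\{\tau_j\}$ is an orthonormal tangent frame, then $m\Pi u=\sum_{j=1}^{d-1}m(u\cdot\tau_j)\tau_j$. This is the ``tangential-like'' action written $(mu)\tau$ in \cite{LPT1}.

\medskip\noindent\textbf{Notation.} Scalar and vector valued spaces carry the same symbol. Fields are real, and spaces are complexified when spectra are discussed. We write $\ip{a}{b}=\int_\Omega a\cdot b$, without conjugation, and $C^\infty_{c,\sigma}(\omega)$ for the solenoidal test fields in $\omega$. The abbreviation s.c.\ means strongly continuous. Throughout,
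\begin{equation}\label{pq}
d<q<\infty,\qquad \frac1q+\frac1{q'}=1,\qquad 1<p<\frac{2q}{2q-1}.
\end{equation}

\subsection{Stationary Navier--Stokes equations and the stabilization problem}

We are given an equilibrium $(y_e,\pi_e)\in W^{2,q}(\Omega)\times W^{1,q}(\Omega)$:
\begin{equation}\label{stat}
-\nu_0\Delta y_e+(y_e\cdot\nabla)y_e+\nabla\pi_e=f,\qquad \dv y_e=0\ \text{ in }\Omega,\qquad y_e|_\Gamma=0 .
\end{equation}
Since $q>d$, we have $y_e\in C^1(\overline\Omega)$. The problem is to express $v$ and $u$ as fixed finite rank operators applied to $y(t)-y_e$, so that all solutions starting near $y_e$ converge to it exponentially. No compatibility condition may be imposed between $y_0$ and $v(0)$.

\subsection{Main results}

\subsubsection{Preliminaries: the Stokes and Oseen operators, and the Besov space}

For $1<s<\infty$, let $P_s$ be the Helmholtz projection of $L^s(\Omega)$ onto $L^s_\sigma(\Omega)=\{g\in L^s(\Omega):\dv g=0,\ g\cdot\nu|_\Gamma=0\}$. The Stokes operator is $A_s=-P_s\Delta$, with $\cD(A_s)=W^{2,s}(\Omega)\cap W^{1,s}_0(\Omega)\cap L^s_\sigma(\Omega)$. We work in three spaces,
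\begin{equation}\label{spaces}
Z=W^{2,q}(\Omega)\cap L^q_\sigma(\Omega)\ \hookrightarrow\ \Bt=B^{2-2/p}_{q,p}(\Omega)\cap L^q_\sigma(\Omega)\ \hookrightarrow\ Y=L^q_\sigma(\Omega),
\end{equation}
where $B^{2-2/p}_{q,p}(\Omega)=(L^q(\Omega),W^{2,q}(\Omega))_{1-1/p,p}$. Thus $\Bt$ is the space $\Bt^{2-2/p}_{q,p}(\Omega)$ of \cite{LPT1}. Put
\[
L_ez=(y_e\cdot\nabla)z+(z\cdot\nabla)y_e,\qquad \hA z=P_q(\nu_0\Delta z-L_ez),\qquad z\in Z .
\]
The Oseen operator $\cA$ is the restriction of $\hA$ to $\cD(A_q)$. It generates an analytic semigroup on $Y$ and has compact resolvent (Lemma \ref{pert}).

\subsubsection{Preliminaries: the unstable subspace and the feedback operators}

\underline{Assumption of instability.} The eigenvalues of $\cA$, repeated according to algebraic multiplicity, satisfy for some $N\ge1$
\begin{equation}\label{unst}
\dots\le\re\lambda_{N+1}<0\le\re\lambda_N\le\dots\le\re\lambda_1 .
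\end{equation}
Let $\mu_1,\dots,\mu_M$ be the distinct values among $\lambda_1,\dots,\lambda_N$, let $\ell_i$ be the geometric multiplicity of $\mu_i$, and set $K=\max_i\ell_i$. Let $P_N$ be the Riesz projection associated with these eigenvalues. It preserves real fields, since they form a set invariant under conjugation. Then
\[
Y=W^u_N\oplus W^s_N,\qquad W^u_N=P_NY\subset\cD(A_q),\qquad W^s_N=(I-P_N)Y,
\]
and $(W^u_N)^*=P_N^*L^{q'}_\sigma(\Omega)$ is the dual of the $N$-dimensional space $W^u_N$. The part $\cA^s_N$ of $\cA$ in $W^s_N$ has spectrum $\{\lambda_j\}_{j>N}$.

The admissible boundary vectors form the space
\[
\cU=\{g\in W^{2-1/q,q}(\Gamma):\ g\cdot\nu=0\text{ on }\Gamma,\ g=0\text{ on }\Gamma\setminus\Gt\}.
\]
Given $f_k\in\cU$, $u_k\in Y$ and $p_k,q_k\in(W^u_N)^*$, define $F\in\mathcal L(Y,L^q(\Gt))$ and $\widetilde G\in\mathcal L(Y)$ by
\begin{equation}\label{FG}
Fz=\sum_{k=1}^K\ip{P_Nz}{p_k}f_k,\qquad \widetilde Gz=\sum_{k=1}^K\ip{P_Nz}{q_k}u_k .
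\end{equation}
The linearized closed-loop operator and its space of maximal regularity are
\begin{gather}
\AF z=\hA z+P_q(m\Pi\widetilde Gz),\qquad \cD(\AF)=\{z\in Z:\ z|_\Gamma=Fz\},\label{AF}\\
\X=L^p(0,\infty;\cD(\AF))\cap W^{1,p}(0,\infty;Y).\label{X}
\end{gather}
Elements of $\X$ will be seen to be bounded and continuous with values in $\Bt$. We use the norm
\begin{equation}\label{Xnorm}
\norm z_\X=\norm z_{L^p(0,\infty;W^{2,q})}+\norm{z'}_{L^p(0,\infty;Y)}+\sup_{t\ge0}\norm{z(t)}_{\Bt}.
\end{equation}

\subsubsection{Local well-posedness on $\X$ and local exponential stabilization on $\Bt$}

\begin{thmA}
Assume \eqref{pq} and \eqref{unst}, and let $f_1,\dots,f_K\in\cU$ be arbitrary. One can construct $u_k\in C^\infty_{c,\sigma}(\omega)$ and $p_k,q_k\in(W^u_N)^*$, $k=1,\dots,K$, such that for every $0<\gamma<|\re\lambda_{N+1}|$ there are $\rho_0>0$ and $C_\gamma\ge1$ with the following properties. Let $\mathcal V_{\rho_0}=\{y_0\in\Bt:\norm{y_0-y_e}_{\Bt}<\rho_0\}$.
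\begin{itemize}
\item[(a)] The operator $\AF$ generates a s.c.\ analytic, uniformly stable semigroup on $Y$ and on $\Bt$, and has maximal $L^p$-regularity on $Y$ up to $T=\infty$. For each $y_0\in\mathcal V_{\rho_0}$, system \eqref{NS} with
\begin{equation}\label{law}
v=F(y-y_e),\qquad u=\widetilde G(y-y_e)
\end{equation}
has exactly one solution $y$ with $y-y_e\in\X$. These solutions are orbits of a s.c.\ nonlinear semigroup on an open subset of $\Bt$ containing $\mathcal V_{\rho_0}$.
\item[(b)] For $y_0\in\mathcal V_{\rho_0}$ and $t\ge0$,
\[
\norm{y(t)-y_e}_{\Bt}\le C_\gamma e^{-\gamma t}\norm{y_0-y_e}_{\Bt}.
\]
\end{itemize}
\end{thmA}

\begin{rmk}\label{compare}
Theorem A of \cite{LPT1} asserts (a) and (b) for \emph{some} rate $\gamma$ and \emph{some} $f_k\in\cU$, drawn from the span $\cF$ of the normal derivatives of the unstable adjoint eigenfunctions. The statement above allows every such choice. It also allows $f_k=0$, so the tangential-like interior control suffices by itself. The statement in \cite{LPT1} mentions in passing that the eigenfunctions lie in $W^{3,q}(\Omega)$. We never use this, and we assert it only for $C^3$ boundaries, the class assumed in \cite[Theorem A.1]{LPT1}; see Remark \ref{rmkF}.
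\end{rmk}

\subsection{Orientation}

There are two difficulties.

\underline{The feedback sits in the domain of $\AF$.} We extend each $f_k$ to a solenoidal field $\psi_k$. Since $W^u_N\subset\cD(A_q)$, we can subtract $P_N\psi_k$ without changing the trace. The feedback, which reads only $P_Nz$, then does not see the extension. So the substitution $w=z-\sum_k\ip{P_Nz}{p_k}\psi_k$ makes the boundary condition homogeneous and is inverted by a change of sign. It preserves $\Bt$ simply because $\psi_k\in\Bt$.

\underline{Each unstable mode must be reached by tangential actions.} If the interior control misses an adjoint eigenfunction $\varphi$, then $\varphi$ is purely normal in the box $\omega_0$. A solenoidal, purely normal field that vanishes on the wall vanishes in the box. Finally, velocity and vorticity together solve a pressure-free system whose principal part is the Laplacian, so $\varphi\equiv0$.

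The rest consists of one matrix formula and one contraction. The outside results used are listed in Appendix \ref{app}. They concern only the uncontrolled Stokes operator, the Laplacian and general analytic semigroups.

\subsection{Comparison with the literature}

\textbf{Earlier proofs.} The pair $\{v,u\}$ was studied in the Hilbert setting by Lasiecka and Triggiani \cite{LT}, and the theorem is due to Lasiecka, Priyasad and Triggiani \cite{LPT1}. Their route to maximal regularity, through the adjoint of the closed-loop operator, was put in abstract form in \cite{LPT2}. It is also the route of the recent paper \cite{Pr} on dynamic boundary conditions. The present proof differs as follows.
\begin{enumerate}
\item Sections 2, 5 and 6 of \cite{LPT1} use very weak Oseen solutions, the Dirichlet map, fractional powers, extrapolation spaces, and Weis' theorem together with duality for $R$-boundedness. All this is replaced by the algebraic identity \eqref{tri}.
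\item The rank conditions in \cite[Section 4]{LPT1} rest on a boundary unique continuation lemma and a controllability proof, both quoted from \cite{LT}. Sections \ref{ucp} and \ref{fin} below prove what is needed directly.
\item Sections 7 and 8 of \cite{LPT1} obtain existence by contraction, and then decay by iteration in time. We keep their bilinear estimate and insert the customary exponential weight, which gives both at once.
\end{enumerate}

\noindent\textbf{Origin of the ingredients.} The spectral splitting is that of Triggiani \cite{Tr1}. Lifting a boundary control goes back to Fattorini \cite{Fat}. Similarity transformations for perturbed or feedback boundary conditions were used by Greiner \cite{Gr} and, for scalar elliptic operators with finite rank feedback, by Nambu \cite{Na1,Na2}; these are the closest precedents for Section \ref{lin}. The Fattorini--Hautus eigenvector test and the count of controls by geometric multiplicity are developed by Badra and Takahashi \cite{BT}. Formula \eqref{gains} is the method of Bass, see \cite{Arm}. Recovering one component from incompressibility, in a control region that touches the wall, is an idea of Fern\'andez-Cara, Guerrero, Imanuvilov and Puel \cite{FGIP}. Interior unique continuation for Stokes and Oseen systems is known from \cite{FL,Tr2}, and the passage to velocity and vorticity appears in \cite{LUW}. What we add is the choice of liftings in $W^s_N$, and the observation that the boundary control is not needed for the rank condition.

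\subsection{Beginning of the proof of Theorem A: the translated $z$-problem and its finite dimensional projection}

Set $z=y-y_e$, $\chi=\pi-\pi_e$ and $\cN(a,b)=P_q[(a\cdot\nabla)b]$. Subtract \eqref{stat} from \eqref{NS} and apply $P_q$ and $I-P_q$. For $z\in\X$, the closed loop \eqref{NS}, \eqref{law} is then equivalent to
\begin{equation}\label{z}
z'=\AF z-\cN(z,z),\qquad z(0)=z_0=y_0-y_e,
\end{equation}
with the pressure given by
\begin{equation}\label{press}
\nabla\chi=(I-P_q)\big[\nu_0\Delta z-L_ez-(z\cdot\nabla)z+m\Pi\widetilde Gz\big].
\end{equation}

Each $f_k\in\cU$ is tangential, so by Appendix \ref{app}(b) it is the trace of some $\psi_k^0\in Z$. Put $\psi_k=(I-P_N)\psi_k^0$. Because $P_N\psi^0_k\in\cD(A_q)$,
\begin{equation}\label{lift}
\psi_k\in Z,\qquad \psi_k|_\Gamma=f_k,\qquad P_N\psi_k=0 .
\end{equation}
Define vectors $b_k,c_k\in W^u_N$ and an operator $\overline A$ on $W^u_N$ by
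\begin{gather}
b_k=P_N\hA\psi_k,\qquad c_k=P_NP_q(m\Pi u_k),\label{bc}\\
\overline Aw=\cA w+\sum_{k=1}^K\big(\ip{w}{p_k}b_k+\ip{w}{q_k}c_k\big).\label{Abar}
\end{gather}

\begin{thmB}
Let $0<\gamma<|\re\lambda_{N+1}|$. Let $f_k\in\cU$, $u_k\in Y$ and $p_k,q_k\in(W^u_N)^*$ be any vectors such that
\begin{equation}\label{H}
\text{all eigenvalues of }\overline A\text{ have real part less than }-\gamma .
\end{equation}
Then conclusions (a) and (b) of Theorem A hold for this $\gamma$, with some $\rho_0>0$ and $C_\gamma\ge1$.
\end{thmB}

Theorem B is proved in Sections \ref{lin} and \ref{nonlin}. Theorem A follows from it and from Theorem \ref{place} with $\gamma_1=|\re\lambda_{N+1}|$.

\section{Unique continuation: the tangential-like interior control detects every eigenfunction of the adjoint Oseen operator}\label{ucp}

\begin{lemma}\label{UC}
Let $\lambda\in\C$ and $\cA^*\varphi=\lambda\varphi$. If $\int_\omega\Pi u\cdot\varphi=0$ for all $u\in C^\infty_{c,\sigma}(\omega)$, then $\varphi\equiv0$.
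\end{lemma}

\begin{proof}
\underline{Step 1: regularity.} Put $L_e^*\varphi=-(y_e\cdot\nabla)\varphi+\sum_l\varphi_l\nabla y_{e,l}$. Integration by parts shows that $\cA^*$ extends the operator $-\nu_0A_{q'}-P_{q'}L_e^*$ with domain $\cD(A_{q'})$. By Lemma \ref{pert}(i), all large real numbers lie in the resolvent sets of both operators, so the two coincide. Hence $\varphi\in\cD(A_{q'})$ and, for some pressure $\pi^*$,
\begin{equation}\label{adj}
\nu_0\Delta\varphi-\nabla\pi^*=\lambda\varphi+L_e^*\varphi,\qquad\dv\varphi=0,\qquad\varphi|_\Gamma=0 .
\end{equation}
The coefficients of $L_e^*$ are bounded. So if $\varphi\in W^{2,s}$, the right side lies in $L^{s_1}$ for every finite $s_1\ge s$ with $1/s_1\ge1/s-1/d$, and then $\varphi\in W^{2,s_1}$ by Appendix \ref{app}(a). Finitely many steps give $\varphi\in W^{2,q}(\Omega)\subset C^1(\overline\Omega)$.

\smallskip\noindent\underline{Step 2: $\Pi\varphi=0$ in $\omega_0$.} The $C^1$ field $\Pi\varphi$ annihilates the solenoidal test fields in the simply connected box $\omega_0$. It is therefore curl-free there, and $\Pi\varphi=\nabla h$. Since $\partial_r(h\circ\xi)=-(\nu\cdot\Pi\varphi)\circ\xi=0$, we have $h(\xi(x',r))=h_0(x')$. In coordinates on $\Gamma_0$,
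\[
\partial_{x'_j}h_0(x')=\partial_{x_j'}\xi(x',r)\cdot(\Pi\varphi)(\xi(x',r)),\qquad 0<r<\delta .
\]
As $r\to0$ the right side tends to zero, because $\varphi|_\Gamma=0$. Thus $h$ is constant and $\Pi\varphi=0$ in $\omega_0$.

\smallskip\noindent\underline{Step 3: $\varphi=0$ in $\omega_0$.} Now $\varphi=a\nu$ in $\omega_0$, where $a=\varphi\cdot\nu$ is $C^1$ up to $\Gamma_0$. Along each segment $r\mapsto\xi(x',r)$, the conditions $\dv\varphi=0$ and $\varphi|_\Gamma=0$ read
\[
\partial_ra=(\dv\nu)\,a,\qquad a|_{r=0}=0 .
\]
The coefficient $\dv\nu$ is continuous up to $r=0$, so $a=0$.

\smallskip\noindent\underline{Step 4: $\varphi=0$ in $\Omega$.} Let $\zeta_{ij}=\partial_i\varphi_j-\partial_j\varphi_i$. From $\dv\varphi=0$, and from the curl of \eqref{adj}, we get
\begin{align*}
\Delta\varphi_j&=\sum_i\partial_i\zeta_{ij},\\
\nu_0\Delta\zeta_{ij}&=\lambda\zeta_{ij}-y_e\cdot\nabla\zeta_{ij}
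+\sum_l\big[\partial_jy_{e,l}\,(\partial_l\varphi_i+\partial_i\varphi_l)-\partial_iy_{e,l}\,(\partial_l\varphi_j+\partial_j\varphi_l)\big].
\end{align*}
The pressure and the second derivatives of $y_e$ have cancelled. The right sides lie in $L^2(\Omega)$, so $U=(\varphi,\zeta)$ belongs to $H^2_{\rm loc}(\Omega)$. Since $y_e\in C^1(\overline\Omega)$, it satisfies $|\Delta U|\le C(|U|+|\nabla U|)$. By Step 3, $U=0$ in $\omega_0$. Appendix \ref{app}(e) gives $U\equiv0$.
\end{proof}

\section{Stabilization with arbitrary decay rate of the finite dimensional projection by a $K$-dimensional pair $\{v,u\}$}\label{fin}

\begin{thm}\label{place}
Let $f_1,\dots,f_K\in\cU$ and $\gamma_1>0$. There are $u_k\in C^\infty_{c,\sigma}(\omega)$ and $p_k,q_k\in(W^u_N)^*$ such that all eigenvalues of $\overline A$ have real part $-\gamma_1$.
\end{thm}

\begin{proof}
Identify $W^u_N$ and $(W^u_N)^*$ with $\R^N$ by a pair of dual bases. On these spaces $\cA$ and $\cA^*$ become a matrix $\Lambda$ and its transpose. The eigenspace $E_i=\ker(\Lambda^T-\mu_i)\subset\C^N$ has dimension $\ell_i\le K$. By \eqref{bc}, $\ip{c_k}{\varphi}=\int_\omega\Pi u_k\cdot\varphi$ for $\varphi\in E_i$.

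\smallskip\noindent\underline{Step 1: the vectors $u_k$.} Let $E\ne\{0\}$ be a subspace of some $E_i$. By Lemma \ref{UC}, the fields $u$ whose functional $\varphi\mapsto\int_\omega\Pi u\cdot\varphi$ vanishes on $E$ form a proper subspace of $C^\infty_{c,\sigma}(\omega)$. A real vector space is not a finite union of proper subspaces. So we can pick $u_1$ whose functional is nonzero on each $E_i$. Replace each $E_i$ by the kernel of this functional in it, which lowers its dimension by one. Repeat with the spaces that are still nontrivial. After $K$ steps none is left. Hence the $N\times2K$ matrix $B=[b_1,\dots,b_K,c_1,\dots,c_K]$ satisfies
\begin{equation}\label{hautus}
\ker B^T\text{ contains no complex eigenvector of }\Lambda^T .
\end{equation}

\noindent\underline{Step 2: the vectors $p_k,q_k$.} The eigenvalues of $\Lambda_1=\Lambda+\gamma_1I$ have positive real part. So the integral
\[
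Q=\int_0^\infty e^{-t\Lambda_1}BB^Te^{-t\Lambda_1^T}\,dt
\]
converges, and integrating the derivative of its integrand gives $\Lambda_1Q+Q\Lambda_1^T=BB^T$. The kernel of $Q$ in $\C^N$ is $\{x:B^Te^{-t\Lambda^T}x=0\text{ for all }t\ge0\}$. It is invariant under $\Lambda^T$ and contained in $\ker B^T$, hence trivial by \eqref{hautus}. Thus $Q$ is positive definite. Set
\begin{equation}\label{gains}
p_k=-\tfrac12Q^{-1}b_k,\qquad q_k=-\tfrac12Q^{-1}c_k .
\end{equation}
Then $\overline A=\Lambda-\frac12BB^TQ^{-1}$, and so $(\overline A+\gamma_1I)Q+Q(\overline A+\gamma_1I)^T=0$. This says that $Q^{-1/2}(\overline A+\gamma_1I)Q^{1/2}$ is skew-symmetric. Its eigenvalues are therefore purely imaginary.
\end{proof}

\section{The feedback operator $\AF$ is similar to a bounded perturbation of $\cA$: analyticity, uniform stability and maximal $L^p$-regularity up to $T=\infty$}\label{lin}

\begin{thm}\label{linear}
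Under the hypotheses of Theorem B, $\AF+\gamma$ generates a s.c.\ analytic, uniformly stable semigroup on $Y$ and on $\Bt$, and $\X\subset C_b([0,\infty);\Bt)$. For $z_0\in\Bt$ and $g\in L^p(0,\infty;Y)$, the problem
\begin{equation}\label{eta}
\eta'=(\AF+\gamma)\eta+g,\qquad\eta(0)=z_0
\end{equation}
has a unique solution in $\X$. With a constant $C_0\ge1$, it satisfies
\begin{equation}\label{MR}
\norm\eta_\X\le C_0\big(\norm{z_0}_{\Bt}+\norm g_{L^p(0,\infty;Y)}\big).
\end{equation}
\end{thm}

\begin{proof}
\underline{Step 1: the change of variables.} Define $R\in\mathcal L(Y,Z)$ by $Rz=\sum_k\ip{P_Nz}{p_k}\psi_k$. By \eqref{lift},
\[
(Rz)|_\Gamma=Fz,\qquad R=RP_N,\qquad P_NR=0,\qquad\text{hence}\quad R^2=0 .
\]
So $S=I+R$ has the inverse $I-R$, and is an automorphism of each of the three spaces in \eqref{spaces}. For $z\in Z$, the trace of $S^{-1}z$ is $z|_\Gamma-Fz$. Therefore $\cD(\AF)=S\,\cD(A_q)$.

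\smallskip\noindent\underline{Step 2: the transformed operator.} Let $w\in\cD(A_q)$. Since $P_NSw=P_Nw$, definition \eqref{AF} gives $\AF Sw=\cA w+Hw$, where
\[
Hw=\sum_k\ip{P_Nw}{p_k}\hA\psi_k+\sum_k\ip{P_Nw}{q_k}P_q(m\Pi u_k).
\]
Apply $I-R$ and use $R\cA w=R\cA P_Nw$. The result is
\[
\cM:=S^{-1}\AF S=\cA+H_1,\qquad H_1=(I-R)H-R\cA P_N\in\mathcal L(Y).
\]
Here $H_1=H_1P_N$ and $P_NH_1=P_NH$. By \eqref{bc} and \eqref{Abar}, relative to $Y=W^u_N\oplus W^s_N$,
\begin{equation}\label{tri}
S^{-1}\AF S=\begin{pmatrix}\overline A&0\\(I-P_N)H_1&\cA^s_N\end{pmatrix}.
\end{equation}
Thus $\lambda-\cM$ is invertible whenever $\lambda-\overline A$ and $\lambda-\cA^s_N$ are. By \eqref{H} and the choice of $\gamma$, this holds for $\re\lambda\ge-\gamma$.

\smallskip\noindent\underline{Step 3: conclusion.} The operator $\cM+\gamma=-\nu_0A_q+(-P_qL_e+H_1+\gamma)$ is a first order perturbation of the Stokes operator, with the same domain and with spectrum in $\re\lambda<0$. Lemma \ref{pert}(ii) and Appendix \ref{app}(d) give all the assertions for $\cM+\gamma$, in the space $\X_0=L^p(0,\infty;\cD(A_q))\cap W^{1,p}(0,\infty;Y)$. By Step 1, $S$ carries them over to $\AF+\gamma$ and $\X=S\X_0$.
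\end{proof}

Condition \eqref{H} and this proof remain valid with $0$ in place of $\gamma$. This gives the assertions on $\AF$ in part (a).

\section{Local well-posedness and exponential decay of the nonlinear $z$-problem. The pressure}\label{nonlin}

\begin{proof}[Completion of the proof of Theorem B]
\underline{Step 1: existence and decay.} Since $q>d$,
\begin{equation}\label{bil}
\norm{\cN(a,b)}_Y\le C\norm a_{L^q}\norm{\nabla b}_{L^\infty}\le C_1\norm a_{\Bt}\norm b_{W^{2,q}} .
\end{equation}
By \eqref{Xnorm} it follows that $\norm{\cN(a,b)}_{L^p(0,\infty;Y)}\le C_1\norm a_\X\norm b_\X$ for $a,b\in\X$.

In the unknown $\eta=e^{\gamma t}z$, problem \eqref{z} becomes \eqref{eta} with $g=-e^{-\gamma t}\cN(\eta,\eta)$. For $\eta\in\X$, let $\Phi(\eta)\in\X$ be the solution of the linear problem \eqref{eta} with this $g$. Put $r_0=1/(4C_0C_1)$ and $\rho_1=r_0/(2C_0)$. If $\norm{z_0}_{\Bt}<\rho_1$ and $\eta,\tilde\eta$ lie in the closed ball of radius $r_0$ in $\X$, then \eqref{MR} gives
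\[
\norm{\Phi(\eta)}_\X\le\tfrac12r_0+\tfrac14r_0,\qquad\norm{\Phi(\eta)-\Phi(\tilde\eta)}_\X\le\tfrac12\norm{\eta-\tilde\eta}_\X .
\]
So $\Phi$ has a fixed point $\eta$ in this ball, and $z(t;z_0)=e^{-\gamma t}\eta(t)$ solves \eqref{z} in $\X$. Applied to the difference of two fixed points, the same estimates give
\begin{equation}\label{lip}
\norm{e^{\gamma t}\big(z(\cdot\,;z_0)-z(\cdot\,;\tilde z_0)\big)}_\X\le2C_0\norm{z_0-\tilde z_0}_{\Bt}.
\end{equation}
Taking $\tilde z_0=0$ proves (b), with $C_\gamma=2C_0$.

\smallskip\noindent\underline{Step 2: uniqueness in all of $\X$.} Let $\tilde z\in\X$ be any solution with the same datum. Put $\tilde\eta=e^{\gamma t}\tilde z$ and $h=\tilde\eta-\eta$. On bounded intervals, $h$ solves the equation in \eqref{eta} with $g=-e^{-\gamma t}[\cN(h,\tilde\eta)+\cN(\eta,h)]$. Suppose $h(t_0)=0$, and let $\norm\cdot_J$ be the norm \eqref{Xnorm} taken over $J=[t_0,t_0+\varepsilon]$. Apply \eqref{MR} from time $t_0$, with $g$ set to zero outside $J$. By \eqref{bil},
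\[
\norm h_J\le C_0C_1\big(\norm{\tilde\eta}_{L^p(J;W^{2,q})}+r_0\big)\norm h_J\le\tfrac12\norm h_J
\]
for small $\varepsilon$, so $h=0$ on $J$. Since $h$ is continuous and $h(0)=0$, we conclude that $h\equiv0$.

\smallskip\noindent\underline{Step 3: the semigroup.} Let $\mathcal O$ be the set of $z_0$ with $\norm{z_0}_{\Bt}<\rho_1$ and $\sup_t\norm{z(t;z_0)}_{\Bt}<\rho_1$. By \eqref{lip}, $\mathcal O$ is open and contains the open ball of radius $\rho_0=\rho_1/(2C_0)$. For $z_0\in\mathcal O$, Step 2 gives $z(t+t';z_0)=z(t;z(t';z_0))$, so $\mathcal O$ is invariant. Joint continuity in $(t,z_0)$ follows from \eqref{lip} and $\X\subset C_b([0,\infty);\Bt)$. Translating by $y_e$ proves (a). Theorem B is proved, and with it Theorem A.
\end{proof}

\begin{rmk}
For $\norm{z_0}_{\Bt}<\rho_0$, formulas \eqref{press}, \eqref{bil} and \eqref{lip} also bound the pressure:
\[
\norm{e^{\gamma t}\nabla(\pi-\pi_e)}_{L^p(0,\infty;L^q)}\le C\norm{y_0-y_e}_{\Bt}.
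\]
\end{rmk}

\section{Complements on the boundary vectors and on the complex setting}

These remarks relate our feedbacks to those of \cite{LPT1}. They are not used in the proofs above.

\begin{rmk}[Action of the boundary control]
Let $\varphi\in(W^u_N)^*$. Then $\ip{\psi_k}{\cA^*\varphi}=0$ by \eqref{lift}, so Green's formula gives
\[
\ip{b_k}{\varphi}=\ip{\hA\psi_k}{\varphi}=-\nu_0\int_{\Gt}f_k\cdot\partial_\nu\varphi\,d\Gamma .
\]
Hence $\overline A$ is the projected closed-loop operator of \cite[(4.6)--(4.7)]{LPT1}, and Theorem B applies to the feedbacks designed there. Also, the gain $p_k$ in \eqref{gains} is nonzero unless all these integrals vanish. So our construction uses each boundary vector that acts on the unstable modes at all.
\end{rmk}

\begin{rmk}[The span $\cF$]\label{rmkF}
In the real setting, $\cF$ is spanned by the real and imaginary parts of $\partial_\nu\varphi$, where $\varphi$ ranges over the eigenfunctions of $\cA^*$ for $\mu_1,\dots,\mu_M$. These traces are tangential, since $\varphi|_\Gamma=0$ gives $\partial_\nu\varphi\cdot\nu=\dv\varphi=0$ on $\Gamma$. The right side of \eqref{adj} lies in the algebra $W^{1,q}(\Omega)$. If $\Gamma$ is of class $C^3$, Appendix \ref{app}(b) therefore gives $\varphi\in W^{3,q}(\Omega)$ and $\cF\subset W^{2-1/q,q}(\Gamma)$. Then $\theta\cF\subset\cU$ for every cutoff $\theta\in C^2_c(\Gt)$, and Theorem A applies to any $f_k\in\theta\cF$.

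If $\Gamma$ is only $C^2$, the space $\cU$ may be trivial. Indeed, let $d=2$ and $g\in\cU$. Then $g$ is of class $C^{1,1-2/q}$, and so is the unit tangent $\pm g/|g|$ wherever $g\ne0$. If the curvature is H\"older continuous on no arc, this forces $g=0$. Thus the case $F=0$, which our proof includes, is needed to cover all $C^2$ domains.
\end{rmk}

\begin{rmk}[Complex fields]
The paper \cite{LPT1} works with $K$ complex controllers and passes to as many as $2K$ real ones. Ours are real from the start. For complex data, Sections \ref{ucp}, \ref{lin} and \ref{nonlin} are unchanged. In Step 2 of Section \ref{fin}, one uses conjugate transposes and conjugates the right sides of \eqref{gains}.
\end{rmk}

\appendix
\section{Auxiliary results for the Stokes operator and the Laplacian}\label{app}

We use the following classical facts, for $\Omega$ bounded, connected and of class $C^2$.

\begin{itemize}
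\item[(a)] \textbf{The Stokes operator} \cite[Chapters III, IV]{Ga}, \cite{FS}. For $1<s<\infty$, $P_s$ is bounded, $P_s^*=P_{s'}$ and $(L^s_\sigma)^*=L^{s'}_\sigma$. The operator $A_s$ is an isomorphism from $\cD(A_s)$, with the $W^{2,s}$ norm, onto $L^s_\sigma$, and $-A_s$ generates a s.c.\ analytic semigroup. The operators $P_s$ and $A_s^{-1}$ are consistent for different $s$.

\item[(b)] \textbf{The stationary Stokes problem} \cite[Theorem IV.6.1]{Ga}. Every $g\in W^{2-1/q,q}(\Gamma)$ with $\int_\Gamma g\cdot\nu=0$ is the trace of a solenoidal field in $W^{2,q}(\Omega)$. If $\Gamma$ is $C^3$, a solution with zero trace and force in $W^{1,q}(\Omega)$ lies in $W^{3,q}(\Omega)$. The second fact is used only in Remark \ref{rmkF}.

\item[(c)] \textbf{Interpolation} \cite[Theorem 3.4]{Am2}. Under \eqref{pq} we have $2-2/p<1/q$, and then $(Y,\cD(A_q))_{1-1/p,p}=\Bt$ with equivalent norms. In particular $\cD(A_q)$ is dense in $\Bt$.\footnote{A $C^2$ boundary suffices. For the Dirichlet Laplacian $\Delta_D$, the corresponding identity \cite[4.3.3]{Trie} is preserved by $C^2$ charts. As in \cite{FM}, $-A_q^{-1}P_q\Delta_D$ projects $\cD(\Delta_D)$ onto $\cD(A_q)$, and by (a) and duality it extends to a projection of $L^q$ onto $Y$. Then \cite[1.17.1]{Trie} applies.}

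\item[(d)] \textbf{Maximal regularity of the Stokes operator} \cite{Sol,GS}; see \cite{Fr} for $C^{1,1}$ boundaries, and \cite[Theorem III.4.10.2]{Am1} for traces in time. In view of (c), every $w\in\X_0=L^p(0,\infty;\cD(A_q))\cap W^{1,p}(0,\infty;Y)$ lies in $C_b([0,\infty);\Bt)$ and satisfies, in the norm \eqref{Xnorm},
\begin{equation}\label{stokes}
\norm w_\X\le C\big(\norm{w(0)}_{\Bt}+\norm{w'+\nu_0A_qw}_{L^p(0,\infty;Y)}\big).
\end{equation}

\item[(e)] \textbf{Unique continuation for the Laplacian} \cite{Aro}, \cite[Section 17.2]{Ho}. Let $U\in H^2_{\rm loc}(\Omega;\C^n)$ satisfy $|\Delta U|\le C(|U|+|\nabla U|)$ a.e.\ and vanish on a nonempty open set. Then $U\equiv0$. (For $n>1$ the scalar Carleman estimate is summed over the components.)
\end{itemize}

The next lemma is standard. We include its proof for completeness.

\begin{lemma}\label{pert}
Let $1<s<\infty$, let $V:W^{1,s}(\Omega)\cap L^s_\sigma(\Omega)\to L^s_\sigma(\Omega)$ be bounded, and let $\cM=-\nu_0A_s+V$ with domain $\cD(A_s)$.
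\begin{itemize}
\item[(i)] $\cM$ generates a s.c.\ analytic semigroup on $L^s_\sigma(\Omega)$ and has compact resolvent.
\item[(ii)] Let $s=q$, and let the spectrum of $\cM$ lie in $\re\lambda<0$. Then $e^{t\cM}$ is s.c., analytic and uniformly stable on $Y$ and on $\Bt$. For $w_0\in\Bt$ and $g\in L^p(0,\infty;Y)$, the problem $w'=\cM w+g$, $w(0)=w_0$ has a unique solution in $\X_0$, and $\norm w_\X\le C(\norm{w_0}_{\Bt}+\norm g_{L^p(0,\infty;Y)})$.
\end{itemize}
\end{lemma}

\begin{proof}
The embedding $W^{2,s}\subset W^{1,s}$ is compact. So for each $\varepsilon>0$,
\begin{equation}\label{ehr}
\norm{Vw}_{L^s}\le\varepsilon\norm w_{W^{2,s}}+C_\varepsilon\norm w_{L^s},\qquad w\in\cD(A_s).
\end{equation}
Part (i) follows from (a), the perturbation theorem \cite[Theorem 3.2.1]{Pa}, and the compactness of $\cD(A_s)\subset L^s_\sigma$.

In (ii), the spectrum is closed and lies in a sector, so the supremum of its real parts is negative. An analytic semigroup with this property decays exponentially \cite[Theorem 4.4.3]{Pa}. Strong continuity, analyticity and decay pass from $Y$ to $\cD(\cM)=\cD(A_q)$, and then to $\Bt$ by (c).

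For the estimate, first take $w_0\in\cD(A_q)$ and $g\in C_c^\infty((0,\infty);Y)$. With $*$ denoting convolution in time on $(0,t)$, the solution and its derivative are
\[
w=e^{t\cM}w_0+e^{t\cM}*g,\qquad w'=e^{t\cM}\cM w_0+e^{t\cM}*g' .
\]
By Young's inequality, $w$, $w'$ and $\cM w=w'-g$ lie in $L^p(Y)=L^p(0,\infty;Y)$. Thus $w\in\X_0$, and $\norm w_{L^p(Y)}\le C(\norm{w_0}_Y+\norm g_{L^p(Y)})$. Since $w'+\nu_0A_qw=Vw+g$, estimates \eqref{stokes} and \eqref{ehr} give
\[
\norm w_\X\le C\big(\norm{w_0}_{\Bt}+\norm g_{L^p(Y)}+\varepsilon\norm w_\X+C_\varepsilon\norm w_{L^p(Y)}\big).
\]
Choosing $C\varepsilon\le\frac12$ proves the estimate. General data follow by density. Uniqueness holds, also on bounded intervals, because every solution of this class is given by the variation of parameters formula.
\end{proof}

\end{document}
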